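# A Short Proof That the Square Root Agreement Rule Is Truthful

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online platforms often pay for feedback that they cannot check. The Square Root Agreement Rule (SRA) of Kamble, Shah, Marn, Parekh and Ramchandran rewards an agent who matches a peer, dividing the reward by the square root of an empirical agreement frequency. Their main theorem says that, given enough tasks, truthful reporting is a strict equilibrium and beats uninformed reporting by a definite margin. We prove this theorem in full from one symmetry identity and two applications of Jensen's inequality, with no concentration bounds or asymptotics.

The proof shows that on the order of $\alpha^{-2}$ tasks suffice for strict truthfulness under an $\alpha$-separated model, and this order is optimal for SRA. The same estimate gives the payoff-dominance theorems for SRA without their restriction on small reporting probabilities.

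## 1. Introduction

A platform that asks customers whether a contractor arrived on time usually cannot verify their answers. It can, however, compare the answers of two customers who hired the same contractor. Mechanisms that base payments on such comparisons are called *peer-prediction mechanisms*, following Miller et al. (2005). The Square Root Agreement Rule of Kamble et al. (2023) is one of the simplest. It needs no knowledge of the distribution of observations, and it applies to agents who perform just one evaluation.

**Our contribution.** We give a short, self-contained proof of the main result of Kamble et al. (2023, Theorem 1). The mechanism, hypotheses and conclusions are unchanged, including the uniformity of the task threshold over all $\alpha$-separated models. The entire proof is in Appendix A.1.

**Background.** Suppose that two truthful agents agree on a given answer with probability $g$. Kamble et al. observed that a reward proportional to $1/\sqrt g$ for this agreement makes truthfulness an equilibrium, by the Cauchy–Schwarz inequality. Since $g$ is unknown, SRA estimates it from other tasks. Most of the original proof goes into controlling the resulting error, because a small estimate produces a very large reward.

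**Structure of the proof.** SRA adds one to each agreement count to avoid division by zero. We treat this added one as the success of an extra trial. Symmetry among the trials then turns the expected inverse square root of a count into the expected square root of a count. By concavity, the expected reward never exceeds its ideal value, so estimation cannot raise the payoff of a lie. It lowers the payoff of the truth only slightly, by convexity of the inverse square root.

**Strong truthfulness.** Kamble et al. also compare the truthful equilibrium with other strategy profiles. Their Theorems 3 and 4 require each answer to be reported with probability either zero or at least a fixed $\eta>0$. Our estimate is uniform over all agreement probabilities, so we recover their Theorems 2–4 without this requirement.

**Organization of the paper.** Section 2 reviews earlier work and Section 3 sets up the model. Section 4 states the key lemma and the main theorem. Section 5 treats equilibrium selection and is not needed for the main theorem. Section 6 concludes, and the Appendix contains the proofs.

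## 2. Related literature

### 2.1. The existing analysis of SRA

The only earlier proof of the theorem that we know is that of Kamble et al. (2023). Table 1 compares it with ours. There, $N$ is the number of tasks and $n$ bounds the number performed by one agent.

| | Kamble et al. (2023) | This paper |
|---|---|---|
| Estimate of the expected reward | Hoeffding's inequality, a split into typical and atypical counts, a Taylor expansion, and a tuned window width | A symmetry identity and Jensen's inequality |
| Range of the estimate | Agreement probabilities bounded away from zero | All agreement probabilities |
| Randomized deviations | Reduced to deterministic ones | Handled directly |
| Threshold on $N-n$ for strict truthfulness | Above $\alpha^{-8}$ as written | $\alpha^{-2}$ |

*Table 1. The two proofs of the main theorem.*

The entry $\alpha^{-8}$ comes from the term $2K\sqrt N\exp(-\alpha^4\sqrt{N-n})$ in their error bound, for which they claim no optimality. We retain their Cauchy–Schwarz comparison of ideal rewards. Section 5 also uses their monotonicity inequality, which we reprove, and their idea of averaging best responses over the population.

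### 2.2. Other related work

1. **Size biasing.** The identity we use is classical: one plus a Binomial$(m,g)$ variable is the size-biased version of a Binomial$(m+1,g)$ variable. Arratia et al. (2019) survey size biasing, and Chao and Strawderman (1972) treat the related inverse moments. Our contribution is to apply this identity to SRA.

2. **Radanovic et al. (2016).** The Peer Truth Serum for crowdsourcing divides rewards by the empirical frequency of an answer. Its finite-sample version is analyzed by evaluating the expected reward exactly through a binomial sum. This is the closest precedent we know in peer prediction.

3. **Schoenebeck and Yu (2021).** Their notion of approximate strong truthfulness asks that no profile earn more than an ideal payoff, and that truthful play nearly attain its ideal payoff. Our key lemma has this one-sided form.

4. **Aznag et al. (2026) and Kong (2026).** These papers study how many samples are needed to estimate an information measure without bias. SRA's rewards are biased, and our argument uses the direction of the bias.

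## 3. Model

We work in the model of Kamble et al. (2023).

**Operational details.** There are $N$ tasks and $M$ agents. Task $i$ is performed by a fixed set $\mathcal M_i$ of at least two agents. Agent $j$ performs a nonempty set $\mathcal N_j$ of tasks. Observations and answers belong to a finite set $\mathcal Y$ of size $d\ge2$.

**Statistical assumptions.** The tasks are independent. Each has a hidden type drawn from a distribution $P_X$ on a finite set $\mathcal X$. Given type $x$, the agents on the task make independent observations, each equal to $y$ with probability $p_y(x)$. The pair $(P_X,\mathbf p)$ is the *generating model*.

For functions on $\mathcal X$, write $\langle f,f'\rangle=\sum_xP_X(x)f(x)f'(x)$, with norm $\|\cdot\|$. Put $a_y=\|p_y\|\le1$. Two observations $Y,Y'$ on the same task then satisfy
$$
P(Y=y,\ Y'=z)=\langle p_y,p_z\rangle,\qquad P(Y=Y'=y)=a_y^2. \tag{1}
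$$

**Agents' strategies.** For each of her tasks, an agent chooses a reporting strategy $\mathbf q$, where $q_z(y)$ is the probability that she reports $z$ after observing $y$. She may choose different strategies for different tasks. Randomization is independent across agents and tasks. The truthful strategy is denoted by $\mathbf t$.

**Equilibrium notion.** A profile is a *Bayes-Nash equilibrium* if no agent can raise her expected payment by changing her own strategies. It is *strict* if every such change lowers her expected payment. A mechanism is *strictly Bayes-Nash incentive compatible* if the truthful profile is a strict equilibrium.

## 4. The square root agreement rule (SRA)

> **Mechanism 1 (SRA; Kamble et al. 2023).** Fix $K>0$. To pay agent $j$, let $m=N-|\mathcal N_j|$.
>
> - On each of the $m$ tasks outside $\mathcal N_j$, select two agents. Let $B_j(z)$ count the tasks on which both selected agents report $z$.
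> - On each task in $\mathcal N_j$, select another agent as $j$'s peer. If $j$ and her peer both report $z$, pay her
> $$K\sqrt{\frac{m}{1+B_j(z)}}.$$
> If their reports differ, pay her nothing for that task.

The selections do not depend on observations or reports. An agent's payoff is the sum of her payments.

### 4.1. The main ideas behind the proof

Suppose first that agreement on $z$ paid exactly $K/a_z$. Against a truthful peer, reporting $z$ whenever one observes $y$ would contribute $K\langle p_y,p_z\rangle/a_z$ to the expected payment. By the Cauchy–Schwarz inequality this is at most $Ka_y$, the contribution of a truthful report.

Under SRA, an answer with agreement probability $g$ instead carries the expected reward $Kw_m(g)$, where
$$
w_m(g)=\mathrm E\sqrt{\frac m{1+B}},\qquad B\sim\text{Binomial}(m,g).
$$
Imagine $m+1$ trials of which $S$ succeed, and pay $\sqrt{m/S}$ for each success. The expected payment per trial is $g\,w_m(g)$. The total payment is $\sqrt{mS}$, which is concave in $S$. This is the source of the upper bound in the following lemma.

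**Lemma 1.** *For every integer $m\ge1$ and every $g\in[0,1]$,*
$$
\sqrt g-\frac1{\sqrt m}\ \le\ g\,w_m(g)\ \le\ \sqrt g .
$$

### 4.2. Obtaining strictness

Strict incentives come from a gap in the Cauchy–Schwarz inequality.

**Definition 1 (Separation; Kamble et al. 2023).** For $\alpha>0$, a generating model is *$\alpha$-separated* if
$$
\langle p_y,p_z\rangle\le a_ya_z-\alpha\qquad\text{for all }y\ne z. \tag{2}
$$

With ideal rewards, each lie then costs at least $K\alpha$. By Lemma 1, estimation removes at most $K/\sqrt m$ of this margin.

### 4.3. Main result

The following is Theorem 1 of Kamble et al. (2023), with an explicit threshold.

**Theorem 1.** *Let the generating model be $\alpha$-separated and commonly known. Suppose that $|\mathcal N_j|\le n$ for every agent and $|\mathcal M_i|\ge2$ for every task. Given $\omega\in(0,\alpha K(d-1))$, put*
$$
N_0=n+\left\lceil\Big(\alpha-\frac{\omega}{K(d-1)}\Big)^{-2}\right\rceil .
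$$
*If $N>N_0$, then:*

1. *SRA is strictly Bayes-Nash incentive compatible.*
2. *When the other agents are truthful, an agent's expected payoff from truthful reporting exceeds by at least $\omega$ her expected payoff from any strategy whose report is independent of her observation.*

*The first claim already holds when $N>n+\alpha^{-2}$.*

The order $\alpha^{-2}$ cannot be improved.

**Example 1.** Let $0<\alpha\le1/16$ and $\mathcal Y=\{y,z\}$. Take two types, of probabilities $1/4$ and $3/4$, on which $p_y$ equals $4\alpha$ and $0$ respectively. Then
$$
a_y=2\alpha,\qquad a_z\ge\langle p_z,1\rangle=1-\alpha,\qquad\langle p_y,p_z\rangle=\alpha(1-4\alpha),
$$
so (2) holds. Every agreement reward lies between $K/\sqrt2$ and $K\sqrt m$. Against truthful agents, reporting $y$ on observing $y$ therefore contributes at most $4K\alpha^2\sqrt m$. Reporting $z$ instead contributes at least $K\alpha(1-4\alpha)/\sqrt2>K\alpha/2$. Hence truthfulness is not an equilibrium when $1\le m\le1/(64\alpha^2)$.

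## 5. Equilibrium selection

Under a strategy $\mathbf q$, the probability of reporting $z$, as a function of the type, is $u_z^{\mathbf q}=\sum_yq_z(y)p_y$. Kamble et al. define the *square root agreement measure* and the *uninformativeness* of $\mathbf q$ by
$$
\Gamma(\mathbf q)=\sum_z\|u_z^{\mathbf q}\|,\qquad
\Omega(\mathbf q)=\frac1{d(d-1)}\sum_z\sum_{y\ne y'}\sqrt{q_z(y)q_z(y')},
$$
where the inner sum is over ordered pairs. We have $\Omega(\mathbf q)=0$ exactly when $\mathbf q$ permutes the answers, in which case $\mathbf q$ is called *fully informative*. Put $c=\alpha(d-1)/(2\sqrt d)$.

**Proposition 1 (Kamble et al. 2023, Proposition 5.1).** *In an $\alpha$-separated model, every strategy $\mathbf q$ satisfies $\Gamma(\mathbf q)\le\Gamma(\mathbf t)-c\,\Omega(\mathbf q)^2$.*

### 5.1. Truthfulness vs. symmetric profiles

A profile is *symmetric* if all agents use the same strategy $\mathbf q$ on all tasks. Let $G_j(\mathbf q)$ be agent $j$'s expected payment per task in that profile.

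**Theorem 2.** *In the setting of Theorem 1, let $N>n$.*

1. *If $N>n+\alpha^{-2}$, every symmetric fully informative profile is a strict Bayes-Nash equilibrium with the same payoffs as the truthful profile.*
2. *For every strategy $\mathbf q$ and every agent $j$,*
$$
G_j(\mathbf q)\le G_j(\mathbf t)-Kc\,\Omega(\mathbf q)^2+\frac{Kd}{\sqrt{N-n}}.
$$

Thus no symmetric profile beats the truthful total payoff by more than $nKd/\sqrt{N-n}$. Any symmetric profile that pays at least the truthful payoff has $\Omega(\mathbf q)^2\le d/(c\sqrt{N-n})$. These bounds give Theorems 2 and 3 of Kamble et al., with no condition on reporting probabilities.

### 5.2. Truthfulness vs. all equilibria

To handle asymmetric equilibria, Kamble et al. modify the model as follows.

**Assumption 1 (Random allocation).** Each task is independently assigned to a uniformly random set of $k\ge2$ agents, where $M>kN/n$. Peers and pairs are selected uniformly among the assigned agents.

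**Assumption 2 (Task-independent strategies).** Each agent $j$ commits before the allocation to one strategy $\mathbf q^j$ for all her tasks.

Here $n$ bounds the expected workload, and an agent with $m=0$ is paid zero. Let $G_j$ be agent $j$'s expected payment on a task, given that she is assigned to it. Her expected total payoff is $(kN/M)G_j$. Write $G_j(\mathbf t)$ for the value of $G_j$ in the truthful profile, and put
$$
\bar{\mathbf q}=\frac1M\sum_j\mathbf q^j,\qquad\varepsilon_N=\sqrt{\frac2N}+\frac{2(n+1)}N .
$$

**Theorem 3.** *Let the model be $\alpha$-separated, let Assumptions 1 and 2 hold, and let $N>n$.*

1. *If $\varepsilon_N<\alpha$, every symmetric fully informative profile is a strict Bayes-Nash equilibrium with the same payoffs as the truthful profile.*
2. *In every Bayes-Nash equilibrium, every agent $j$ has*
$$
G_j\le G_j(\mathbf t)-Kc\,\Omega(\bar{\mathbf q})^2+Kd\Big(\varepsilon_N+\frac{15n}{\sqrt N}\Big).
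$$

The last term tends to zero uniformly over equilibria. This gives Theorem 4 of Kamble et al., including for the equilibria with small reporting probabilities that their statement excludes.

## 6. Discussion and Conclusion

The smoothing in SRA ensures that an expected reward never exceeds its ideal value, however rare the answer and however few the tasks. With this fact, the main theorem reduces to comparing the separation $\alpha$ with the estimation loss $1/\sqrt m$.

The argument relies on the agreement indicators being independent and identically distributed across tasks. It would be useful to know how much of it survives when tasks are correlated or drawn from different populations.

## Appendix A. Proofs

### A.1. The main theorem

**Proof of Lemma 1.** Let $I_0,\dots,I_m$ be independent Bernoulli$(g)$ variables with sum $S$, and read $0/0$ as $0$. On the event $I_0=1$ we have $S=1+B$, where $B=I_1+\dots+I_m$. The $m+1$ variables $I_\ell/\sqrt S$ have the same distribution and sum to $\sqrt S$. Hence
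$$
g\,w_m(g)=\sqrt m\;\mathrm E\frac{I_0}{\sqrt S}=\frac{\sqrt m}{m+1}\,\mathrm E\sqrt S. \tag{3}
$$
Jensen's inequality gives $\mathrm E\sqrt S\le\sqrt{(m+1)g}$, which proves the upper bound.

For the lower bound, put $b=\sqrt{g+1/m}$. Since $\mathrm E[(1+B)/m]=b^2$, Jensen's inequality gives $w_m(g)\ge1/b$. Therefore
$$
g\,w_m(g)\ge\frac gb=b-\frac1{mb}\ge\sqrt g-\frac1{\sqrt m}.\qquad\square
$$

**Proof of Theorem 1.** Fix an agent $j$ and one of her tasks, and let the other agents be truthful. By (1), the count $B_j(z)$ is Binomial$(m,a_z^2)$. It is independent of the observations and reports on her task. Her expected payment on that task under a strategy $\mathbf q$ is therefore $\sum_{y,z}q_z(y)U(y,z)$, where
$$
U(y,z)=K\langle p_y,p_z\rangle\,w_m(a_z^2).
$$
By (2), every $a_z$ is positive. For $z\neq y$, Lemma 1, (2) and $a_z\le1$ give
$$
U(y,y)\ge K\Big(a_y-\frac1{\sqrt m}\Big),\qquad
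U(y,z)\le K\,\frac{a_ya_z-\alpha}{a_z}\le K(a_y-\alpha).
$$
So her loss from using $\mathbf q$ instead of $\mathbf t$ is
$$
\sum_y\sum_{z\ne y}q_z(y)\big[U(y,y)-U(y,z)\big]\ \ge\ K\Big(\alpha-\frac1{\sqrt m}\Big)\sum_y\big(1-q_y(y)\big). \tag{4}
$$

If $N>n+\alpha^{-2}$, then $m\ge N-n>\alpha^{-2}$, so the right side is positive for every $\mathbf q\ne\mathbf t$.

If the report is independent of the observation, then $\sum_yq_y(y)=1$. The right side is then $K(\alpha-1/\sqrt m)(d-1)$, which exceeds $\omega$ when $N>N_0$.

Summing over her tasks proves both claims. $\square$

### A.2. Equilibrium selection

**Proof of Proposition 1.** We condense the argument of Kamble et al. Put
$$
b_z=\sum_yq_z(y)a_y,\qquad D_z=\sum_{y\ne y'}q_z(y)q_z(y').
$$
Since $\sum_ya_y^2\le1$ by (1), we have $\sum_zb_z=\Gamma(\mathbf t)\le\sqrt d$. Expanding the squares and using (2) gives $b_z^2-\|u_z^{\mathbf q}\|^2\ge\alpha D_z$. Thus $\|u_z^{\mathbf q}\|\le b_z\le\sqrt d$, and
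$$
b_z-\|u_z^{\mathbf q}\|\ge\frac{\alpha D_z}{2\sqrt d}.
$$
The Cauchy–Schwarz inequality, applied to the $d^2(d-1)$ terms defining $\Omega$, gives $\sum_zD_z\ge(d-1)\Omega(\mathbf q)^2$. Summing the last display over $z$ finishes the proof. $\square$

**Proof of Theorem 2.** Relabeling the answers leaves SRA's payments unchanged, so the first claim follows from Theorem 1. In the symmetric profile $\mathbf q$, two agents agree on $z$ with probability $\|u_z^{\mathbf q}\|^2$. By Lemma 1,
$$
G_j(\mathbf q)=K\sum_z\|u_z^{\mathbf q}\|^2\,w_m\big(\|u_z^{\mathbf q}\|^2\big)\le K\Gamma(\mathbf q),
\qquad G_j(\mathbf t)\ge K\Gamma(\mathbf t)-\frac{Kd}{\sqrt m}.
$$
Proposition 1 now gives the second claim. $\square$

**Proof of Theorem 3.** Condition on agent $j$ being assigned to a given task. Let $W(g)$ be the mean of $w_m(g)$ over the random number $m$, with $w_0=0$. This function is the same for all agents and tasks, and $0\le W\le\sqrt N$.

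*Step 1: the truthful profile.* The conditional mean of $|\mathcal N_j|$ is at most $n+1$. Markov's inequality gives $P(m<N/2)\le2(n+1)/N$, so Lemma 1 yields
$$
\sqrt g-\varepsilon_N\le g\,W(g)\le\sqrt g. \tag{5}
$$
The proof of (4) now applies with $W$ and $\varepsilon_N$ in place of $w_m$ and $1/\sqrt m$. Together with relabeling, this proves the first claim. Also, (5) gives
$$
G_j(\mathbf t)\ge K\Gamma(\mathbf t)-Kd\,\varepsilon_N. \tag{6}
$$

*Step 2: continuity of the reward.* Binomial variables are stochastically increasing in their success probability. Hence $W(g)$ is nonincreasing by its definition, and $gW(g)$ is nondecreasing by (3). For $0\le s<r\le1$, it follows that
$$
0\le W(s^2)-W(r^2)\le\Big(1-\frac{s^2}{r^2}\Big)W(s^2)\le2\sqrt N\,\frac{r-s}{r}.
$$
Consequently,
$$
\max(r,s)\,\big|W(r^2)-W(s^2)\big|\le2\sqrt N\,|r-s|\qquad\text{for all }r,s\in[0,1]. \tag{7}
$$

*Step 3: all agents face nearly the same payoffs.* Fix a profile, an agent $j$ and an answer $z$. Put $L=M-1$. Since $M>2N/n>2$, we have $L\ge2$ and $L\ge N/n$. Write
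$$
u^\ell=u_z^{\mathbf q^\ell},\qquad\bar u=u_z^{\bar{\mathbf q}},\qquad
v=\frac1L\sum_{\ell\ne j}u^\ell,\qquad\sigma=\frac1L\sum_{\ell\ne j}\|u^\ell\|^2 .
$$
Each $u^\ell$ takes values in $[0,1]$. Therefore $|v-\bar u|\le1/L$ pointwise, and $\|v\|^2\le\sigma\le\langle v,1\rangle\le\|v\|$.

Let $h$ be the average of $\langle u^\ell,u^{\ell'}\rangle$ over distinct agents $\ell,\ell'$ other than $j$. Expanding $\|v\|^2$ gives $\|v\|^2=(1-1/L)h+\sigma/L$, so
$$
h\le\|v\|^2\le h+\frac{\|v\|}L.
$$
Thus $0\le\|v\|-\sqrt h\le1/L$, and $\big|\sqrt h-\|\bar u\|\big|\le2/L$.

Given $\mathcal N_j$, the count $B_j(z)$ is Binomial$(m,h)$ and is independent of the observations and reports on the given task. Agent $j$'s expected payment under a strategy $\mathbf q$ is therefore $\sum_{y,z}q_z(y)U_j(y,z)$, where $U_j(y,z)=K\langle p_y,v\rangle W(h)$.

Compare this with $U^*(y,z)=K\langle p_y,\bar u\rangle W(\|\bar u\|^2)$, which does not depend on $j$. Using $\langle p_y,\bar u\rangle\le\|\bar u\|$ and (7),
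$$
|U_j(y,z)-U^*(y,z)|\le\frac{K\sqrt N}L+K\|\bar u\|\,\big|W(h)-W(\|\bar u\|^2)\big|
\le\frac{5K\sqrt N}L\le\tau,
$$
where $\tau=5Kn/\sqrt N$. So any agent who uses $\mathbf q$ against the rest of the profile earns, per task, within $d\tau$ of the linear function
$$
G^*(\mathbf q)=\sum_{y,z}q_z(y)U^*(y,z).
$$

*Step 4: averaging.* In equilibrium, no agent $\ell$ gains by switching to $\mathbf q^j$. Hence
$$
G_j\le G^*(\mathbf q^j)+d\tau\le G^*(\mathbf q^\ell)+3d\tau\qquad\text{for every }\ell.
$$
Averaging over $\ell$ and applying (5) gives
$$
G_j\le G^*(\bar{\mathbf q})+3d\tau
=K\sum_z\|u_z^{\bar{\mathbf q}}\|^2\,W\big(\|u_z^{\bar{\mathbf q}}\|^2\big)+3d\tau
\le K\Gamma(\bar{\mathbf q})+3d\tau .
$$
Proposition 1 and (6) now give the second claim. $\square$
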